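\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!45!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}

\newenvironment{result}
  {\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]}
  {\end{mdframed}}
\newenvironment{Algorithm}
  {\begin{mdframed}[linewidth=1pt,nobreak=true]\begin{alg}}
  {\end{alg}\end{mdframed}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Slack}{k\textnormal{\textsf{-Slack-Int}}}

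\title{$(\Delta+1)$ Vertex Coloring in $O(n)$ Communication\\ via Equality Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit the theorem of Flin and Mittal that two players who split the
  edges of an $n$-vertex graph of maximum degree $\Delta$ can agree on a proper
  $(\Delta+1)$-coloring, with zero error, using $O(n)$ bits in expectation.
  We give a short, self-contained proof, in which the textbook two-bit test for
  equality replaces the binary search, palette sparsification and Chernoff
  bounds of the original argument.
\end{abstract}

\section{Introduction}

Every graph of maximum degree $\Delta$ can be properly colored with $\Delta+1$
colors: visit the vertices one at a time, and give each a color that none of its
neighbors has yet. Finding that color becomes a real problem when nobody sees
the whole neighborhood at once, and $(\Delta+1)$-coloring has become a standard
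test case for sublinear and streaming algorithms~\cite{ACK19,ACGS23}.

Our setting is two-party communication~\cite{Yao79}. Each edge of the graph is
held by exactly one of Alice and Bob, and they want to agree on a coloring while
exchanging few bits. Running the greedy algorithm with a binary search for each
color costs $O(n\log^2\Delta)$ bits~\cite{ACGS23,FM25}. Flin and
Mittal~\cite{FM25} gave a zero-error protocol with expected cost $O(n)$, along
with a matching lower bound. Chang, Mishra, Nguyen and Salim~\cite{CMNS25} then
achieved the same cost in $O(\log\log n\cdot\log\Delta)$ rounds. These are the
only proofs of the linear bound that we know of. Both rest on the subroutine
of~\cite{FM25} for finding an available color, which accounts for most of the
original proof.

\subsection{Our Contributions}

We replace this subroutine by a simpler one, and obtain a short proof of the
main theorem of~\cite{FM25}, in the same model and for all $n$ and $\Delta$.

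\begin{result}
\begin{theorem}\label{thm:main}
  Alice and Bob, knowing the maximum degree $\Delta$ of an $n$-vertex graph
  whose edges are partitioned between them, can find a proper
  $(\Delta+1)$-coloring by a zero-error randomized protocol whose expected
  communication is at most $60n$ bits.
\end{theorem}
\end{result}

The new subroutine is a single loop, and its analysis needs only a union bound
and the mean of a geometric random variable. No outside result is used.

\subsection{Technical Overview}

\paragraph{The Earlier Proof.}
Let $m=\Delta+1$. When a vertex is to be colored, Alice's edges rule out a set
$X$ of colors and Bob's edges rule out a set $Y$. If the vertex has $m-k$
colored neighbors, then $|X|+|Y|\leq m-k$. Flin and Mittal process the vertices
in random order, an idea they trace to a counting argument of Csikv\'ari, so
that $k$ is typically a constant fraction of $m$. To find a color outside
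$X\cup Y$, they guess $k$, sample a palette $S$ of about $(m/k)^2$ colors, show
with Chernoff bounds that $|X\cap S|+|Y\cap S|<|S|$ is likely, and binary search
in $S$. Summed over the guesses, the expected cost is $O(\log^2(m/k)+1)$.

We keep their random order. We also rely on their
observation~\cite[Section~4.3]{FM25} that a much weaker bound, such as
$O(\sqrt{m/k})$, would suffice.

\paragraph{Looking for Agreement.}
Instead of looking for a color that both players accept, we look for a color on
which they have \emph{the same opinion}. It may be a \emph{needle}, which both
accept, or a \emph{decoy}, which both reject. Little is lost, because
$|X|+|Y|<m$ says exactly that needles outnumber decoys. The gain is that asking
whether a list of colors contains a needle is a set-disjointness question,
whereas asking whether it contains a needle \emph{or} a decoy is an equality
question, and equality can be tested with two bits.

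So the players draw random lists of colors, and exchange their opinions on a
list only if the test raises an alarm. Each alarm yields a needle with
probability at least $1/2$. With lists of length $\sqrt{m/k}$, the tests and the
exchanges both cost $O(\sqrt{m/k})$ bits in total. The players do not know $k$,
so they just let the $t$-th list have length $t$.

The principle behind the first step has appeared in streaming. To find
duplicates, Jowhari, Sa\u{g}lam and Tardos~\cite{JST11} (see also~\cite{GR09})
use that if a vector has positive sum, then a coordinate sampled in proportion
to its absolute value is more likely positive than negative. Our vector is
$\mathbf{1}-\mathbf{1}_X-\mathbf{1}_Y$.

\section{Preliminaries}

\paragraph{Notation.}
We write $[m]=\{1,\ldots,m\}$. The input is a graph $G$ on $[n]$ with maximum
degree $\Delta$, in which a vertex $v$ has neighborhood $N(v)$ and degree $d_v$.
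For $a,z\in\{0,1\}^t$, let $\ip{a}{z}=\sum_i a_iz_i \bmod 2$.

\paragraph{Model.}
We use the model of~\cite{FM25}. The edges of $G$ are split arbitrarily into
disjoint sets $E_A$ and $E_B$, held by Alice and Bob, and $N_A(v)$ and $N_B(v)$
are the corresponding neighborhoods. The players know $n$ and $\Delta$, and
share public randomness. A protocol is \emph{zero-error} if it halts with
probability one and, whenever it halts, both players output the same proper
coloring. Expectations are over the public randomness, for a worst-case input.

\subsection{Testing Equality}

Our only tool is the standard public-coin test for equality (see,
e.g.,~\cite{KN97}).

\begin{proposition}\label{prop:eq}
  Let $a,b\in\{0,1\}^t$, and let $z\in\{0,1\}^t$ be uniformly random. The
  probability that $\ip{a}{z}\neq\ip{b}{z}$ is $0$ if $a=b$, and exactly $1/2$
  otherwise.
\end{proposition}
\begin{proof}
  The first case is clear. If $a_i\neq b_i$, then flipping $z_i$ changes exactly
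  one of the two inner products, so they differ for exactly half of all $z$.
\end{proof}

\section{The Randomized Upper Bound}

This section contains the whole proof. We first color one vertex, and then
average over the order of the vertices.

\begin{restated}
  Alice and Bob, knowing the maximum degree $\Delta$ of an $n$-vertex graph
  whose edges are partitioned between them, can find a proper
  $(\Delta+1)$-coloring by a zero-error randomized protocol whose expected
  communication is at most $60n$ bits.
\end{restated}

\subsection{More Needles Than Decoys}

Flin and Mittal isolate the task of coloring one vertex as follows.

\begin{problem}[$\Slack$~\cite{FM25}]
  Alice holds $X\subseteq[m]$ and Bob holds $Y\subseteq[m]$, where
  $|X|+|Y|\leq m-k$ and $k\geq1$. Knowing $m$ but not $k$, they must agree on an
  element of $[m]\setminus(X\cup Y)$.
\end{problem}

\begin{Algorithm}\label{alg:one}
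  An $O(\sqrt{m/k})$ communication protocol for $\Slack$.

  \medskip\noindent
  For $t=1,2,3,\ldots$, run the following \emph{trial} with fresh public
  randomness.
  \begin{enumerate}
    \item Sample $c_1,\ldots,c_t\in[m]$ and $z\in\{0,1\}^t$, uniformly and
      independently. Alice forms $a\in\{0,1\}^t$ and Bob forms $b\in\{0,1\}^t$,
      where
      \[
        a_i=1 \iff c_i\in X, \qquad\qquad b_i=1 \iff c_i\notin Y.
      \]
    \item They exchange the bits $\ip{a}{z}$ and $\ip{b}{z}$.
    \item If these bits differ (an \emph{alarm}), they exchange $a$ and $b$. If
      they then see an index $i$ with $(a_i,b_i)=(0,1)$, they output $c_i$ for
      the first such $i$ and halt (a \emph{success}).
  \end{enumerate}
\end{Algorithm}

\begin{lemma}\label{lem:one}
  Algorithm~\ref{alg:one} solves $\Slack$ with zero error, using at most
  $30\sqrt{m/k}$ bits in expectation.
\end{lemma}

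\begin{proof}
Let $F=[m]\setminus(X\cup Y)$ be the set of needles and $D=X\cap Y$ the set of
decoys. By inclusion--exclusion,
\begin{equation}\label{eq:count}
  |F| \;=\; m-|X|-|Y|+|D| \;\geq\; k+|D|.
\end{equation}
The pair $(a_i,b_i)$ is $(0,1)$ if $c_i\in F$ and $(1,0)$ if $c_i\in D$, and
$a_i=b_i$ in all other cases. In particular, any output is correct.

First, we compare the probability $p_t$ of an alarm with the probability $q_t$
of a success when trial $t$ is run. For $S\subseteq[m]$, let
$h_t(S)=1-(1-|S|/m)^t$ be the probability that some $c_i$ lies in $S$. We have
$a\neq b$ exactly when some $c_i$ lies in $F\cup D$, and a success is an alarm
with some $c_i$ in $F$. So Proposition~\ref{prop:eq} gives
$p_t=h_t(F\cup D)/2$ and $q_t=h_t(F)/2$. By a union bound, and since
$|D|\leq|F|$,
\[
  p_t \;\leq\; \frac{h_t(F)+h_t(D)}{2} \;\leq\; h_t(F) \;=\; 2q_t.
\]

Next, we bound the number of trials $\rT$. Let $r=\sqrt{m/k}\geq1$, so that
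$|F|/m\geq1/r^2$ by~\eqref{eq:count}. For every $t\geq r$,
\[
  q_t \;\geq\; \frac{1-e^{-t/r^2}}{2} \;\geq\; \frac{1-e^{-1/r}}{2}
  \;\geq\; \frac{1}{4r},
\]
where we used $1-x\leq e^{-x}\leq 1-x/2$ for $x\in[0,1]$. Fewer than $r$ trials
have $t<r$, and the number of later trials is dominated by a geometric random
variable of mean $4r$. Hence $\E[\rT]\leq5r$, and the algorithm halts with
probability one.

Finally, trial $t$ costs $2$ bits, plus $2t$ bits if there is an alarm. Its
randomness is independent of the event $\rT\geq t$, so
$\Pr[\rT\geq t]\cdot q_t=\Pr[\rT=t]$. Using $p_t\leq2q_t$, the expected
communication is
\begin{equation}\label{eq:cost}
  \sum_{t\geq1}\Pr[\rT\geq t]\,(2+2t\,p_t)
  \;\leq\; 2\sum_{t\geq1}\Pr[\rT\geq t]+4\sum_{t\geq1}t\Pr[\rT=t]
  \;=\; 6\,\E[\rT],
\end{equation}
which is at most $30r$.
\end{proof}

\subsection{From One Vertex to All}

The remaining step is the random-order argument of~\cite{FM25}, which we give in
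full.

\begin{Algorithm}\label{alg:all}
  A $(\Delta+1)$-coloring protocol with linear communication.
  \begin{enumerate}
    \item Publicly sample a uniformly random order $\pi$ of the vertices.
    \item For each vertex $v$ in this order, let $X$ and $Y$ be the sets of
      colors already given to vertices of $N_A(v)$ and $N_B(v)$ respectively.
      Color $v$ with the output of Algorithm~\ref{alg:one} on $X$, $Y$ and
      $m=\Delta+1$.
  \end{enumerate}
\end{Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both players learn each color as it is assigned, so Alice knows $X$ and Bob
knows $Y$. No vertex receives the color of an earlier neighbor, so the coloring
is proper.

Fix a vertex $v$, and let $s=d_v+1\leq m$. Say that $v$ is $j$-th from last
among the $s$ vertices of $N(v)\cup\{v\}$ in the order $\pi$. Then $j$ is uniform
in $[s]$, and $v$ has $s-j$ colored neighbors when its turn comes. Since
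$N_A(v)$ and $N_B(v)$ are disjoint, $|X|+|Y|\leq s-j$. The players thus face an
instance of $\Slack$ with $k=m-(s-j)\geq1$, and
\[
  \frac km \;=\; 1-\frac{s-j}{m} \;\geq\; 1-\frac{s-j}{s} \;=\; \frac js.
\]
Conditioned on $\pi$ and on the colors of all earlier vertices,
Lemma~\ref{lem:one} shows that $v$ is colored with probability one, at an
expected cost of at most $30\sqrt{s/j}$. Averaging over $j$, the expected cost
of $v$ is at most
\[
  \frac1s\sum_{j=1}^{s}30\sqrt{\frac sj}
  \;\leq\; \frac{30}{\sqrt s}\int_0^s\frac{dx}{\sqrt x} \;=\; 60.
\]
The theorem follows by summing over the $n$ vertices.
\end{proof}

We close with two remarks, neither of which is needed for the theorem.

\begin{remark}
  The protocol can be made to halt on every run. If it is still going after
  $n^2$ bits, the players stop, exchange their edge sets using
  $2\binom n2\leq n^2$ bits, and color $G$ greedily. This at most doubles the
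  cost of any run.
\end{remark}

\begin{remark}
  Putting a binary search back gives expected cost $O(\log(m/k)+1)$ for
  $\Slack$, compared with $O(\log^2(m/k)+1)$ in~\cite{FM25}. Let trial $t$ use
  $2^t$ samples. On an alarm, an odd number of indices $i$ have $z_i=1$ and
  $a_i\neq b_i$. As in the usual protocol for the Karchmer--Wigderson
  game~\cite{KW90} of parity, the players exchange their inner products over the
  left half of the indices, and recurse on the half where that number is odd.
  After $2t$ bits they know one such $i$, along with $a_i$ and $b_i$, and they
  output $c_i$ if it is a needle.

  The index $i$ is determined by $z$ and $a\oplus b$, and given these, $c_i$ is
  uniform in $F\cup D$. So $p_t\leq2q_t$ and~\eqref{eq:cost} still hold. Once
  $2^t\geq m/k$ we have $q_t\geq p_t/2\geq(1-1/e)/4>1/7$, and therefore
  $\E[\rT]\leq\log_2(m/k)+7$.
\end{remark}

\section{Open Problems}

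We use the disjointness of $E_A$ and $E_B$ only to ensure that needles outnumber
decoys. If the players may share edges, then $X=Y$ is possible, every color is a
needle or a decoy, and the equality test says nothing. Our proof therefore does
not address the following question from~\cite{FM25}, where an upper bound of
$O(n\log\Delta)$ is shown.

\begin{problem}
  Do $O(n)$ bits suffice for $(\Delta+1)$-coloring when an edge may be held by
  both players?
\end{problem}

Algorithm~\ref{alg:all} also colors one vertex at a time, so it uses far more
rounds than the protocol of~\cite{CMNS25}.

\begin{problem}
  Is there an equally short proof that $O(n)$ bits and polylogarithmically many
  rounds suffice?
\end{problem}

\end{document}
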